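\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\ph}[2]{\langle #1, #2 \rangle}
\newcommand{\tr}[1]{\xrightarrow{#1}}

\begin{document}

\title[Incompleteness of Weak Kleene Algebra]{Retracts of Trees and the Incompleteness of Weak and Probabilistic Kleene Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Takai and Furusawa conjectured that the axioms of weak Kleene algebra prove
every identity of tree languages with a single place-holder. Cohen showed
that they would then be complete for regular expressions modulo simulation.
We disprove both statements: the law $a^*b \leq (b+a(b+a))^*$ holds for tree
languages and for simulation, but fails in a weak Kleene algebra, which is
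even probabilistic. Moreover, the axioms cannot be made complete by adding
finitely many quasi-identities, or other universal sentences, which are true
in all finite probabilistic Kleene algebras. We also show that completeness
is restored either by the existence of meets or by a single rule with a
side condition. We describe the identities of the finite models through morphisms and retracts of labelled
trees, following Kambites' description of free left adequate monoids.
\end{abstract}

\maketitle

\section{Introduction}

\textit{Weak Kleene algebras} are obtained from Kleene algebras by relaxing
one distributive law to the inequality $xy+xz \leq x(y+z)$, weakening one
induction rule to match, and dropping the law $x0=0$. They describe choice,
sequencing and iteration in settings where it matters when a choice is made.
They arose for tree languages under the name \textit{monodic tree Kleene
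algebras} \cite{Takai06}. With $x0=0$ retained, they arose independently in
the verification of randomised protocols, as \textit{probabilistic Kleene
algebras} \cite{McIver06}.

Much of the usefulness of ordinary Kleene algebra comes from Kozen's theorem
\cite{Kozen94} that its free objects are the algebras of regular languages.
In 2006 Takai and Furusawa \cite{Takai06} put forward the corresponding
statement for weak Kleene algebra: its axioms prove all the identities of
tree languages with one place-holder. Errors were later found in the proof,
and the statement became a conjecture; we follow the account of it given by
Cohen \cite{Cohen09}. Cohen proved that the axioms are sound for
\textit{simulation} of regular expressions, and that the conjecture would
make them complete for simulation as well.

The positive results known to us all involve extra structure. McIver,
Rabehaja and Struth \cite{McIver11} proved completeness with respect to
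simulation for \textit{continuous} probabilistic Kleene algebras. \'Esik
\cite{Esik00} treated a richer syntax with arbitrary least fixed points, and
Pradic \cite{Pradic24} proved completeness for a related system with a meet
operation. For the finer relation of bisimulation, Milner's system
\cite{Milner84}, which has a rule with a side condition, was proved complete
by Grabmayer \cite{Grabmayer22}.

Here we settle the conjecture in the negative. The inequality
$$a^*b \ \leq \ (b+a(b+a))^*$$
is true for tree languages and for simulation, but does not follow from the
axioms of weak or of probabilistic Kleene algebra. Nor is this the result of
an overlooked axiom. The inequality is the first in an infinite sequence,
and we prove that any finite set of universal sentences true in all finite
probabilistic Kleene algebras implies only finitely many members of the
sequence. Thus no finitely based quasivariety containing the finite models
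admits an analogue of Kozen's theorem.

Our use of pruned trees comes from Kambites \cite{Kambites09}, who realised free
left adequate monoids as finite labelled trees modulo retraction. The central
step there is that a morphism between trees forces an inequality between
their values in every algebra of the class. A regular expression unfolds
to a tree of the same kind, except that it may be infinite and have many end
vertices, and simulation amounts to the existence of a morphism. We show that
the central step survives when the algebra has meets; their use is in the
spirit of \cite{Pradic24}. We then construct a semilattice from the subtrees
of two such trees, keeping the inequalities which come from finite subtrees
and discarding those which come from an infinite one. Defeating a finite set
of axioms by means of a long cycle is an idea familiar from Conway
\cite{Conway71}, who applied it to identities of regular languages.

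Section~\ref{sec_prelim} introduces the algebras and trees with which we
work. In Section~\ref{sec_meets} we show that trees modulo retraction
describe exactly the identities of finite weak Kleene algebras.
Section~\ref{sec_main} contains the counterexamples and the main theorems.
Section~\ref{sec_remarks} draws some consequences, and gives a finite complete
proof system with a side condition.

\section{Preliminaries}\label{sec_prelim}

We consider algebras $(K,+,\cdot,{}^*,0,1)$ in which $(K,+)$ is a
join-semilattice with least element $0$ and $(K,\cdot,1)$ is a monoid. We
write $x \leq y$ for $x+y=y$, so that inequalities are identities. Such an
algebra is a \textit{weak Kleene algebra} if it satisfies
\begin{itemize}
\item[(W1)] $0x = 0$, \ $(x+y)z = xz+yz$ \ and \ $xy+xz \leq x(y+z)$;
\item[(W2)] $x^* = 1+xx^*$;
\item[(W3)] if $yx \leq x$ then $y^*x \leq x$;
\item[(W4)] if $x(1+y) \leq x$ then $xy^* \leq x$.
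\end{itemize}
It is a \textit{probabilistic Kleene algebra} if in addition $x0=0$. If only
(W1)--(W3) are required we speak of a \textit{lazy Kleene algebra}
\cite{Moller07}. By (W1), multiplication is monotone in both arguments. We say
that $K$ \textit{has meets} if any two elements have a greatest lower bound;
no compatibility with the operations is assumed.

A \textit{monodic tree language} is a set of terms, over a fixed ranked
alphabet, in a single variable $\Box$. The product $XY$ consists of the terms
obtained from members of $X$ by replacing the occurrences of $\Box$,
independently, with members of $Y$. With union as addition, $0=\emptyset$,
$1 = \{\Box\}$ and $X^* = \bigcup_n (1+X)^n$, these languages form a weak
Kleene algebra \cite{Takai06}, which clearly has meets.

Our other examples consist of maps. Let $L$ be a join-semilattice with least
element $\bot$. Monotone maps $L \to L$ are added pointwise and multiplied by
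the rule $(fh)(x) = f(h(x))$. We write $1$ for the identity map and $0$ for
the constant map with value $\bot$. If for every $x$ there is a least
$y \geq x$ with $f(y) \leq y$, then we denote this element by $f^*(x)$ and say
that $f^*$ \textit{exists}. The map $f^*$ is then monotone. Notice that if the
increasing sequence $(1+f)^r(x)$ is eventually constant, then its final value
is the required least element.

\begin{proposition}\label{prop_maps}
Let $K$ be a set of monotone maps on $L$ which contains $0$ and $1$ and is
closed under sum and product. If $f^*$ exists and lies in $K$ for every
$f \in K$, then $K$ is a lazy Kleene algebra. If $L$ is finite, then the set
$M(L)$ of all monotone maps is a weak Kleene algebra, and the set $M_0(L)$ of
those fixing $\bot$ is a probabilistic Kleene algebra.
\end{proposition}
\begin{proof}
The laws (W1) and (W3) are immediate. For (W2), put $y = f^*(x)$ and
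$z = x \vee f(y)$. Then $x \leq z \leq y$, so $f(z) \leq f(y) \leq z$ and hence
$z=y$. If $L$ is finite then $f^* = (1+f)^r$ for large $r$, which gives (W4)
and shows that $M_0(L)$ is a subalgebra.
\end{proof}

An \textit{expression} is a term in the above signature over an alphabet
$\Sigma$. Following Milner \cite{Milner84}, we regard expressions as the states
of an automaton. The expressions $1$ and $e^*$ are \textit{accepting}, while
$0$ and the letters are not. A sum is accepting if one of its summands is, and
a product if both its factors are. The transitions are generated by the
following rules, where $a \in \Sigma$:
\begin{itemize}
\item $a \tr{a} 1$;
\item if $e \tr{a} e'$ then $e+f \tr{a} e'$, \ $f+e \tr{a} e'$, \
$ef \tr{a} e'f$ \ and \ $e^* \tr{a} e'e^*$;
\item if $e \tr{a} e'$ and $f$ is accepting then $fe \tr{a} e'$.
\end{itemize}
A routine induction shows that only finitely many expressions are reachable
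from a given one. We put $o(e)=1$ if $e$ is accepting and $o(e)=0$ otherwise.
The next fact is standard.

\begin{proposition}\label{prop_expand}
Every lazy Kleene algebra satisfies $(1+x)^*=x^*$ and, for every expression
$e$, the identity
$$e \ = \ o(e) + \sum_{e \tr{a} e'} ae'.$$
\end{proposition}
\begin{proof}
If $yz \leq z$ and $1 \leq z$ then $y^* \leq y^*z \leq z$. Taking $(y,z)$ to be
$(1+x,x^*)$ and then $(x,(1+x)^*)$ gives the first claim. The second follows by
induction on $e$, using (W1) for products. For a star, if $e = o(e)+d$ with $d$
the displayed sum, then $e^* = d^* = 1+dd^* = 1+de^*$, and we apply (W1) again.
\end{proof}

By a \textit{tree} we mean a possibly infinite rooted tree with a set of
distinguished \textit{end vertices}, in which every vertex has finitely many
children, and the edges are directed away from the root and labelled by
$\Sigma$. The finite trees with exactly one end vertex are the left adequate
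trees of \cite{Kambites09}. A \textit{morphism} is a map preserving the root,
the labelled edges and the property of being an end vertex. A
\textit{retraction} is an idempotent endomorphism, its image is a
\textit{retract}, and a tree is \textit{pruned} if its only retraction is the
identity. Pruning extends from finite trees to ours.

\begin{proposition}\label{prop_prune}
Every tree $X$ has a pruned retract $\ol{X}$, unique up to isomorphism. There
are morphisms in both directions between $X$ and $Y$ if and only if
$\ol{X} \cong \ol{Y}$.
\end{proposition}
\begin{proof}
Morphisms preserve depth, and there are finitely many vertices at each depth.
So the endomorphisms of $X$ form a compact space, in which those with image
inside a given subtree form a closed set. By Zorn's lemma some endomorphism
$\mu$ has minimal image $Z$. Every endomorphism of $Z$ is then surjective, so
it permutes the vertices and the end vertices at each depth, and is an
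automorphism. Thus $Z$ is pruned, and following $\mu$ by the inverse of
$\mu|_Z$ gives a retraction onto $Z$. If $X$ is pruned then $X=Z$, so all
endomorphisms of a pruned tree are automorphisms. Hence two pruned trees with
morphisms in both directions are isomorphic, and the remaining claims follow.
\end{proof}

The tree $T(e)$ of an expression $e$ has as vertices the finite paths of
transitions starting at $e$, the children of a path being its extensions by one
transition. Its end vertices are the paths which finish at an accepting
expression. We write $e \preceq f$ if there is a morphism $T(e) \to T(f)$, and
$e \sim f$ if $e \preceq f \preceq e$.

A \textit{simulation} is a relation $R$ on expressions such that, whenever
$e \mathrel{R} f$, we have $o(e) \leq o(f)$ and every transition $e \tr{a} e'$
is matched by some $f \tr{a} f'$ with $e' \mathrel{R} f'$. The relation
$\preceq$ is the largest simulation: a morphism restricts to the trees below a
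vertex and its image, and conversely a simulation lets us build a morphism one
depth at a time. We shall use the following result of Cohen
\cite[Section~4]{Cohen09} without further comment.

\begin{proposition}\label{prop_cohen}
The relation $\sim$ is a congruence on expressions. The quotient is a weak
Kleene algebra, whose order is induced by $\preceq$.
\end{proposition}

\section{Morphisms and Meets}\label{sec_meets}

In this section we identify algebras in which every morphism of trees yields
an inequality. Given an assignment of the letters to elements of an algebra,
we write $\rho(e)$ for the value of an expression $e$.

\begin{lemma}\label{lemma_morphism}
In a lazy Kleene algebra with meets, $e \preceq f$ implies
$\rho(e) \leq \rho(f)$.
\end{lemma}
\begin{proof}
We may assume that $\Sigma$ is finite. Let $w$ be the sum of the letters, and
let $D$ be the finite set of expressions reachable from $f$ or from $w^*$.
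Every expression $r$ satisfies $r \preceq w^*$, so we may define
$$\tau(r) \ = \ \bigwedge \{ \rho(d) : d \in D, \ r \preceq d \}.$$
Clearly $r \preceq r'$ implies $\tau(r) \leq \tau(r')$. We claim that
\begin{equation}\label{eq_tau}
\rho(g)\,\tau(r) \ \leq \ \tau(gr)
\end{equation}
for all expressions $g$ and $r$, and argue by induction on $g$.

The cases $g=0$ and $g=1$ are trivial. Let $g$ be a letter $a$, and suppose
that $ar \preceq d \in D$. Then $d \tr{a} d'$ for some $d'$ with
$r \preceq d'$, so Proposition~\ref{prop_expand} gives
$\rho(a)\tau(r) \leq \rho(a)\rho(d') \leq \rho(d)$. Taking the meet over all
such $d$ yields \eqref{eq_tau}. For sums and products we have
\begin{align*}
\rho(g+h)\tau(r) &\leq \tau(gr)+\tau(hr) \leq \tau((g+h)r), \\
\rho(gh)\tau(r) &\leq \rho(g)\tau(hr) \leq \tau(ghr).
\end{align*}
For a star, the inductive hypothesis gives
$\rho(g)\tau(g^*r) \leq \tau(gg^*r) \leq \tau(g^*r)$, so by (W3)
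$$\rho(g)^*\tau(r) \ \leq \ \rho(g)^*\tau(g^*r) \ \leq \ \tau(g^*r).$$
This proves the claim. Finally, if $1 \preceq d$ then $d$ is accepting and so
$1 \leq \rho(d)$. Hence $1 \leq \tau(1)$, and
$\rho(e) \leq \rho(e)\tau(1) \leq \tau(e) \leq \rho(f)$.
\end{proof}

\begin{theorem}\label{thm_meets}
For expressions $e$ and $f$ the following are equivalent:
\begin{itemize}
\item[(i)] there is a morphism $T(e) \to T(f)$;
\item[(ii)] $e \leq f$ holds in every lazy Kleene algebra with meets;
\item[(iii)] $e \leq f$ holds in every finite weak Kleene algebra.
\end{itemize}
Consequently the isomorphism types of the pruned trees $\ol{T(e)}$ form the
free algebra on $\Sigma$ in the variety generated by the finite weak Kleene
algebras.
\end{theorem}
\begin{proof}
Lemma~\ref{lemma_morphism} shows that (i) implies (ii), and (ii) implies (iii)
because a finite join-semilattice with a least element is a lattice.

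Suppose (i) fails. By K\"onig's lemma, some truncation $X$ of $T(e)$ to a
finite depth has no morphism to $T(f)$. Working up from the leaves, associate
to each vertex $v$ of $X$ a set $B_v$ of expressions and its sum $x_v$, as
follows. The set $B_v$ contains $ax_u$ for each edge $v \tr{a} u$, and contains
$1$ if $v$ is an end vertex. If $v_0$ is the root then $x_{v_0} \preceq e$ and
$x_{v_0} \not\preceq f$.

Let $B$ be the union of $\{1\}$ and all the sets $B_v$, and let $L$ be the
lattice of subsets of $B$. Assign to each letter $a$ the map in $M(L)$ given by
$$\rho(a)(Z) \ = \ \{ ax_u : v \tr{a} u \text{ is an edge of } X
\text{ and } B_u \subseteq Z \}.$$
Induction from the leaves gives $B_v \subseteq \rho(x_v)(\{1\})$. Now put
$Z_r = \{z \in B : z \preceq r\}$. Then $\rho(g)(Z_r) \subseteq Z_{gr}$ for all
$g$ and $r$. Indeed, for a letter this holds because $B_u \subseteq Z_r$
implies $x_u \preceq r$, and the inductive steps are those in the proof of
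\eqref{eq_tau}. If (iii) held, then by Lemma~\ref{lemma_morphism} we would have
$\rho(x_{v_0}) \leq \rho(e) \leq \rho(f)$, and so
$B_{v_0} \subseteq \rho(f)(Z_1) \subseteq Z_f$. This says that
$x_{v_0} \preceq f$, a contradiction.

The last statement follows from Proposition~\ref{prop_prune}.
\end{proof}

We now introduce the inequalities which will concern us. Fix two letters $a$
and $b$, and define expressions by $s_0 = 1$ and $s_{j+1} = b+as_j$. For
$p \geq 2$ consider
\begin{equation}
a^*b \ \leq \ s_p^*. \tag{$E_p$}
\end{equation}
Thus $(E_2)$ is the inequality displayed in the introduction.

\begin{corollary}\label{cor_valid}
For every $p \geq 2$ we have $a^*b \preceq s_p^*$. Hence $(E_p)$ holds for
monodic tree languages and in every finite weak Kleene algebra.
\end{corollary}
\begin{proof}
The tree $T(a^*b)$ is a \textit{comb}: an infinite path labelled by $a$, with
an edge labelled $b$ from each of its vertices to an end vertex. Going
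repeatedly round the loop of $s_p^*$ gives an infinite path labelled by $a$
from the root of $T(s_p^*)$. Each vertex of this path has an edge labelled $b$
to an end vertex, so there is a morphism from the comb. Now apply
Theorem~\ref{thm_meets}.
\end{proof}

\section{Incompleteness}\label{sec_main}

Fix $p \geq 2$. We shall construct a probabilistic Kleene algebra $A_p$ in which
$(E_p)$ fails, and then show that every small part of $A_p$ also occurs in a
finite probabilistic Kleene algebra.

Let $\ol{\mathbb{N}} = \{0,1,2,\dots\} \cup \{\infty\}$, and let $L$ be the
disjoint union of $\{\top\}$ and the sets
$$P = \{ [\epsilon,n] : \epsilon \in \{0,1\}, \ n \in \ol{\mathbb{N}} \},
\qquad
Q = \{ \ph{\epsilon}{i} : \epsilon \in \{0,1\}, \ i \in \mathbb{Z}/p\mathbb{Z} \}.$$
We call $Q_i = \{\ph{0}{i},\ph{1}{i}\}$ a \textit{phase}. Order $L$ as follows.
The element $\top$ is greatest, and $P$ is ordered coordinatewise. We have
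$\ph{0}{i} < \ph{1}{i}$, while elements of different phases are incomparable.
The only other comparisons are given by
$$[\epsilon,n] \leq \ph{\delta}{i} \iff \epsilon \leq \delta \text{ and } n < \infty.$$
Then $L$ is a join-semilattice with least element $\bot = [0,0]$. Joins in $P$
are coordinatewise, and elements of different phases have join $\top$. The join
of $[\epsilon,n]$ and $\ph{\delta}{i}$ is $\ph{\max(\epsilon,\delta)}{i}$ if $n$
is finite, and $\top$ otherwise.

It may help to think of $[1,n]$ as the comb cut off after $n$ edges labelled
$a$, and of $\ph{1}{i}$ as the tree of $s_is_p^*$, where $0 \leq i < p$. A
first coordinate of $0$ means that only the branch at the root labelled $a$ is
kept. The whole comb $[1,\infty]$ has a morphism to each of the trees
$\ph{1}{i}$, but our order ignores these morphisms. As a result, the elements
$\ph{1}{i}$ have no meet.

Define monotone maps $\alpha$ and $\beta$ on $L$ by
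$$\alpha[1,n] = [0,n+1], \quad \alpha[0,n] = \bot, \quad
\alpha\ph{\epsilon}{i} = \ph{0}{i+1}, \quad \alpha(\top) = \top$$
and
$$\beta(x) = \begin{cases} \bot & \text{if } x \in P, \\
[1,0] & \text{if } x \in Q_0, \\ \top & \text{otherwise.} \end{cases}$$
Observe that $1+\alpha$ sends all of $Q$ to $\top$.

For $c \in \{0,1\}$ and $k \in \ol{\mathbb{N}}$, we say that a map $f$ on $L$
has \textit{type} $(c,k)$ if for all $n$ we have
$$f[1,n] = \begin{cases} [c,n+k] & \text{if } (c,k) \neq (0,0), \\
\bot & \text{otherwise,} \end{cases}
\qquad
f[0,n] = \begin{cases} [0,n] & \text{if } c=1, \\
\bot & \text{otherwise.} \end{cases}$$
Such a map fixes $\bot$, and its type can be read off from $f[1,0]=[c,k]$.
We call $f$ a \textit{rotation by $m$} if $f(Q_i) \subseteq Q_{i+m}$ for all
$i$. We call $f$ \textit{narrow} if $f(Q_i)=\{\top\}$ for all but at most one
$i$. Since $p \geq 2$, monotone rotations and monotone narrow maps fix $\top$.

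\begin{definition}
Let $A_p$ be the set of monotone maps $f : L \to L$ such that
\begin{itemize}
\item[(A1)] $f$ has a type $(c,k)$;
\item[(A2)] if $c=1$ then $1 \leq f$, if $k \geq 1$ then $\alpha \leq f$, and
if $k \geq 2$ then $f(Q) = \{\top\}$;
\item[(A3)] $f$ is the map $0$, or is a rotation, or is narrow.
\end{itemize}
\end{definition}

The maps $0$, $1$, $\alpha$ and $\beta$ lie in $A_p$, with types $(0,0)$,
$(1,0)$, $(0,1)$ and $(0,0)$ respectively.

\begin{proposition}\label{prop_closed}
The set $A_p$ is closed under sum and product.
\end{proposition}
\begin{proof}
Let $f,h \in A_p$ have types $(c,k)$ and $(c',k')$. Both fix $\bot$, so we may
assume that neither is $0$. Then both fix $\top$.

The sum has type $(\max(c,c'),\max(k,k'))$, and so inherits (A2). If $f$ and
$h$ are rotations by the same amount, then so is $f+h$. In all other cases
$f+h$ is narrow.

The product $fh$ is a rotation if both factors are, and is narrow otherwise.
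Direct calculation shows that its type is
$$\begin{cases}
(c,k+k') & \text{if } c'=1 \text{ and } (c,k) \neq (0,0), \\
(0,k') & \text{if } c'=0 \text{ and } c=1, \\
(0,0) & \text{otherwise.}
\end{cases}$$
It remains to check (A2). In the third case there is nothing to prove. In the
second, $fh$ has the same type as $h$ and $fh \geq h$. In the first we have
$fh \geq f$, which suffices if $k'=0$. If instead $k' \geq 1$ then
$h \geq 1+\alpha$, so $fh$ sends $Q$ to $\top$. Also $f \geq 1$ or
$f \geq \alpha$, and either way $fh \geq \alpha$. Finally, if $c=1$ then
$fh \geq f \geq 1$.
\end{proof}

\begin{proposition}\label{prop_star}
Let $f \in A_p$ have type $(c,k)$. Then $f^*$ exists and lies in $A_p$. Its
type is $(1,0)$ if $k=0$, and $(1,\infty)$ otherwise.
\end{proposition}
\begin{proof}
If $x \notin P$ then only finitely many elements lie above $x$, so the sequence
$(1+f)^r(x)$ is eventually constant. If $x=[\epsilon,n]$ and either
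$\epsilon=0$ or $k=0$, then $f(x) \leq x$, so that $f^*(x)=x$.

Suppose then that $x=[1,n]$ and $k \geq 1$, and let $y \geq x$ satisfy
$f(y) \leq y$. By (A2) we have $\alpha(y) \leq y$. This rules out all elements
of $Q$, and all $[1,n']$ with $n'$ finite. So $y$ is $[1,\infty]$ or $\top$.
Since $f[1,\infty] \leq [1,\infty]$, we obtain $f^*(x) = [1,\infty]$.

Thus $f^*$ exists and has the stated type. We have $f^* \geq 1+f$, and hence
$f^* \geq 1+\alpha$ when $k \geq 1$, which gives (A2). If $f$ is $0$ or a
rotation by $0$ then $f\ph{1}{i} \leq \ph{1}{i}$ for all $i$, so $f^*$ is a
rotation by $0$. Otherwise $1+f$ is narrow, and therefore so is $f^*$.
\end{proof}

\begin{proposition}\label{prop_model}
The algebra $A_p$ is a probabilistic Kleene algebra in which $(E_p)$ fails.
\end{proposition}
\begin{proof}
By Propositions~\ref{prop_maps}, \ref{prop_closed} and \ref{prop_star} it is a
lazy Kleene algebra. It satisfies $x0=0$ because its members fix $\bot$.

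For (W4), suppose $h(1+f) \leq h$, so that $h(1+f)^r \leq h$ for all $r$. Let
$x \in L$. If $(1+f)^r(x)$ is eventually constant then $hf^*(x) \leq h(x)$. If
not, then $x=[1,n]$ with $n$ finite, $f$ has type $(c,k)$ with $0<k<\infty$,
and $f^*(x)=[1,\infty]$. Our hypothesis gives $h[1,n+k] \leq h[1,n]$, so the
type of $h$ is either $(0,0)$ or of the form $(c',\infty)$. In both cases
$h[1,\infty] = h[1,n]$, as required.

Now assign $\alpha$ to $a$ and $\beta$ to $b$, and let $y = \ph{1}{0}$. Since
$$\beta(y) \vee \alpha\ph{1}{j} \ = \ [1,0] \vee \ph{0}{j+1} \ = \ \ph{1}{j+1},$$
we have $\rho(s_j)(y) = \ph{1}{j}$ for all $j$. In particular $\rho(s_p)$ fixes
$y$, and so does $\rho(s_p)^*$. On the other hand
$\alpha^*\beta(y) = \alpha^*[1,0] = [1,\infty]$, which does not lie below $y$.
\end{proof}

We turn to the comparison with finite algebras. The idea is to place each phase
above only finitely many elements of $P$. For $\alpha$ to remain monotone, the
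bound must increase from each phase to the next, which is impossible all the
way round the cycle. However, a small set of maps cannot detect a break at a
well-chosen phase.

\begin{lemma}\label{lemma_local}
Let $S \subseteq A_p$ satisfy $1 \in S$ and $|S|^2 < p$. Then there are a finite
lattice $F$ and an injection $S \to M_0(F)$, $f \mapsto \hat{f}$, which preserves
each of $0$, $1$, $+$, $\cdot$ and ${}^*$ whenever its arguments and its value
lie in $S$.
\end{lemma}
\begin{proof}
Call a phase \textit{special} if some member of $S$ maps one of its elements
into $P \setminus \{\bot\}$. By (A3) there are at most $|S|$ special phases. The
image of a phase under a monotone map is a chain, so it meets at most one
phase. Since $|S|^2<p$, we may therefore choose $g$ such that no member of $S$
maps an element of a special phase into $Q_g$.

Choose an integer $N \geq 0$ such that, whenever $f \in S$,
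$x \in Q \cup \{[1,0]\}$ and $f(x)=[\epsilon,n]$, either $n \leq N$ or
$n=\infty$. Put $m_{g+j} = N+j$ for $1 \leq j \leq p$, with subscripts read
modulo $p$. Thus $m_{i+1} = m_i+1$ for all $i \neq g$.

Let $\pi : L \to L$ send $[\epsilon,n]$ to $[\epsilon,\infty]$ when $n>N+p$, and
fix everything else. Let $F$ be its image, a finite set. Define a relation
$\sqsubseteq$ on $F$ to agree with $\leq$, except that
$$[\epsilon,n] \sqsubseteq \ph{\delta}{i} \iff
\epsilon \leq \delta, \quad n \leq m_i \quad \text{and} \quad
(\epsilon,i) \neq (1,g).$$
The elements of $P \cap F$ below $\ph{\delta}{i}$ form a principal down-set of
$P \cap F$, which grows with $\delta$. It follows that $\sqsubseteq$ is a
partial order with least element $\bot$, and that joins of elements of
$P \cap F$ are still coordinatewise. All other binary joins exist, because the
elements above a member of $Q \cup \{\top\}$ form a chain. Hence $F$ is a
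lattice. Note that $x \sqsubseteq y$ implies $x \leq y$.

We need the following partial converse. If $f,h \in S$, and $x$ and $y$ lie in
the same phase, then $f(x)$ and $h(y)$ lie in $F$ by the choice of $N$, and
\begin{equation}\label{eq_same}
f(x) \leq h(y) \quad \text{implies} \quad f(x) \sqsubseteq h(y).
\end{equation}
Indeed, the only case in doubt is when $f(x)=[\epsilon,n] \neq \bot$ and
$h(y)=\ph{\delta}{i}$. Then $n$ is finite, so $n \leq N \leq m_i$. Also the
phase containing $x$ and $y$ is special, so $i \neq g$.

For $f \in S$ let $\hat{f}$ be the restriction of $\pi f$ to $F$. This
assignment clearly preserves $0$ and $1$, and each $\hat{f}$ fixes $\bot$. It is
injective, because $f$ is determined by its values on $Q \cup \{[1,0],\top\}$,
and $\pi$ fixes these values. The definition of type gives $\pi f \pi = \pi f$,
so products are preserved.

Next we show that $\hat{f}$ is monotone. Let $f$ have type $(c,k)$, and suppose
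$x \sqsubseteq y$. If $x,y \in P$ then we use the fact that $\pi$ is monotone on
$P$. If $x,y \in Q$ then we use \eqref{eq_same}. If $y=\top$ then either $f=0$
or $\hat{f}(y)=\top$. There remains the case in which $x=[\epsilon,n]$ and
$y=\ph{\delta}{i}$. We may assume that $f(y) \neq \top$, so that $k \leq 1$ by
(A2). Then $f(x)$ is the join of $x$ (present if $c=1$) and $[0,n+1]$ (present
if $k=\epsilon=1$), the empty join being $\bot$. If $c=1$ then (A2) gives
$x \sqsubseteq y \sqsubseteq f(y)$. If $k=\epsilon=1$ then $i \neq g$, so
$n+1 \leq m_{i+1}$, and (A2) gives
$$[0,n+1] \ \sqsubseteq \ \ph{0}{i+1} \ = \ \alpha(y) \ \sqsubseteq \ f(y).$$
Thus $f(x)$ lies in $F$ and $\hat{f}(x) \sqsubseteq \hat{f}(y)$.

Now suppose that $f$, $h$ and $f+h$ lie in $S$. The sum is preserved at points
of $P \cap F$, because $\pi$ preserves joins in $P$. It is preserved at $\top$,
because all the values there lie in $\{\bot,\top\}$. If $x \in Q$ then by
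\eqref{eq_same} the element $(f+h)(x)$ is an upper bound for $f(x)$ and $h(x)$
in $F$. So it lies above their join in $F$. That join is also an upper bound in
$L$, and hence equals $(f+h)(x)$.

Finally, suppose that $f$ and $f^*$ lie in $S$, with $f$ of type $(c,k)$. If
$x \in Q \cup \{\top\}$ then the same chain of elements $y$ lies above $x$ in
both orders. By \eqref{eq_same} with $h=1$, such an element satisfies
$f(y) \leq y$ exactly when it satisfies $\hat{f}(y) \sqsubseteq y$. Hence
$\hat{f}^*(x) = f^*(x)$. If $x=[\epsilon,n]$ with $\epsilon=0$ or $k=0$, then
both stars fix $x$. If $x=[1,n]$ and $k \geq 1$ then
$(1+\hat{f})(x) = \pi[1,n+k]$, so iteration reaches $[1,\infty]$, and again
$\hat{f}^*(x) = f^*(x)$.
\end{proof}

We can now draw our main conclusions. The first comes from taking $p=2$ in
Corollary~\ref{cor_valid} and Proposition~\ref{prop_model}.

\begin{theorem}\label{thm_incomplete}
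The inequality $a^*b \leq (b+a(b+a))^*$ holds for monodic tree languages and for
simulation, but is not a consequence of the axioms of weak Kleene algebra, even
together with $x0=0$. In particular, the conjecture of Takai and Furusawa is
false, and weak Kleene algebra is incomplete for simulation.
\end{theorem}

\begin{theorem}\label{thm_nobasis}
Let $\Phi$ be a finite set of universal first-order sentences in the signature
$(+,\cdot,{}^*,0,1)$, each of which is true in all finite probabilistic Kleene
algebras. Then for all sufficiently large $p$, the probabilistic Kleene algebra
$A_p$ satisfies $\Phi$ but not $(E_p)$. Hence no such $\Phi$ implies all
identities of monodic tree languages, or all identities valid for simulation.
\end{theorem}
\begin{proof}
Let $n$ be the number of subterms occurring in $\Phi$, and let $p > (n+1)^2$.
Suppose that some sentence of $\Phi$ fails in $A_p$ under some assignment of
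its variables. Let $S$ consist of $1$ and the values of the subterms of that
sentence, and apply Lemma~\ref{lemma_local}. Compose the assignment with
$f \mapsto \hat{f}$. By induction, a subterm which had value $f$ now has value
$\hat{f}$. Since the map is injective, each equation in the sentence keeps its
truth value. So the sentence fails in the finite probabilistic Kleene algebra
$M_0(F)$, a contradiction. The rest follows from Proposition~\ref{prop_model}
and Corollary~\ref{cor_valid}.
\end{proof}

\section{Remarks and Consequences}\label{sec_remarks}

By Theorem~\ref{thm_meets}, identities valid for simulation hold in all finite
weak Kleene algebras. So Theorem~\ref{thm_nobasis} shows in particular that no
finite number of them will complete the axioms. The restriction to universal
sentences cannot be removed: the existence of meets is a single first-order
sentence, true in all finite models, and by Theorem~\ref{thm_meets} it does give
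completeness.

The inequality $(E_p)$ also holds whenever $a^*b$ is the least upper bound of
the elements $(1+a)^nb$. Indeed, put $t_j = s_js_p^*$ for $1 \leq j \leq p$. Then
$b \leq t_j$ and $at_j \leq t_{j+1}$, with subscripts read modulo $p$. So every
$(1+a)^nb$ lies below all the $t_j$, and $t_p \leq s_p^*$. It follows that
continuity cannot be dropped from the completeness theorem of \cite{McIver11}.
Since finite algebras are continuous, nor can it be replaced by finitely many
of its universal consequences.

\begin{theorem}
No free weak or free probabilistic Kleene algebra of rank at least $2$ is
residually finite. Moreover, let $\mathcal{K}$ be any class of lazy Kleene
algebras with meets which contains all finite probabilistic Kleene algebras.
Then the quasivariety generated by $\mathcal{K}$ is not finitely axiomatisable.
\end{theorem}
\begin{proof}
The elements $a^*b+s_2^*$ and $s_2^*$ are distinct in the free algebra by
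Theorem~\ref{thm_incomplete}, but agree in every finite weak Kleene algebra. So
no morphism to a finite member of the class separates them. If the quasivariety
were finitely axiomatisable then, by compactness, finitely many quasi-identities
true in $\mathcal{K}$ would axiomatise it. These would imply every $(E_p)$,
contrary to Theorem~\ref{thm_nobasis}.
\end{proof}

Besides adding meets, one can regain completeness by allowing a side condition.
The following rule is an inequational form of the rules of Salomaa
\cite{Salomaa66} and Milner \cite{Milner84}:
\begin{itemize}
\item[(G)] from $u \leq xu+y$, where the expression $x$ is not accepting, infer
$u \leq x^*y$.
\end{itemize}
We write $\vdash$ for derivability by equational reasoning from (G) and the
instances of the axioms and rule of lazy Kleene algebra.

\begin{theorem}\label{thm_guarded}
For all expressions $e$ and $f$, we have $\vdash e \leq f$ if and only if
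$e \preceq f$.
\end{theorem}
\begin{proof}
For soundness we need only consider (G). Suppose $u \preceq xu+y$ with $x$ not
accepting, and put $v=x^*y$. Relate $e$ to $f$ if either $e \preceq f$, or there
is an $r$ with $e \preceq ru$ and $rv \preceq f$. We check that this is a
simulation, for which it suffices to consider pairs of the second kind. If $e$
is accepting then so are $r$, $u$ and $y$, and hence so are $rv$ and $f$. Now let
$e \tr{a} e'$. One possibility is that $e' \preceq r'u$ with $r \tr{a} r'$, and
then $f \tr{a} f'$ with $r'v \preceq f'$. Otherwise $r$ is accepting, so that
$v \preceq f$, and $e' \preceq u'$ with $u \tr{a} u'$. In that case either
$e' \preceq x'u$ with $x \tr{a} x'$, or $e' \preceq y'$ with $y \tr{a} y'$.
Correspondingly there is a transition $f \tr{a} f'$ with $x'v \preceq f'$ or
with $y' \preceq f'$. So we have a simulation, and taking $r=1$ gives
$u \preceq v$.

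For completeness, call an expression \textit{guarded} if it contains no star of
an accepting expression. Transitions lead from guarded expressions to guarded
expressions. So if $g$ is guarded, Proposition~\ref{prop_expand} shows that
$g^*$ is provably equal to the guarded expression
$(\sum_{g \tr{a} g'} ag')^*$. By induction, every expression is provably equal
to a guarded one.

Suppose then that $e \preceq f$ with $f$ guarded. Let $B$ be the finite set
consisting of $1$ and the expressions $aq'$ such that $q \tr{a} q'$ for some $q$
reachable from $e$. For any expression $r$, let $\sigma(r)$ be the sum of those
$z \in B$ with $z \preceq r$. This depends only on the $\sim$-class of $r$. If
$z \in B$ and $z \preceq r+r'$ then $z \preceq r$ or $z \preceq r'$, so
$\vdash \sigma(r+r') = \sigma(r)+\sigma(r')$. Also, if $q$ is reachable from $e$
and $q \preceq r$, then $\vdash q \leq \sigma(r)$ by
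Proposition~\ref{prop_expand}.

We claim that $\vdash \sigma(gr) \leq g\sigma(r)$ for all guarded $g$ and all
$r$, and use induction on $g$. The cases $0$ and $1$ are trivial. If $g$ is a
letter $a$ then each summand of $\sigma(ar)$ has the form $aq$ with
$q \preceq r$, and $\vdash aq \leq a\sigma(r)$. Sums and products follow
directly from the inductive hypothesis. For a star $g^*$ we have
$g^*r \sim g(g^*r)+r$, so that
$$\vdash \ \sigma(g^*r) \ \leq \ g\,\sigma(g^*r) + \sigma(r),$$
and (G) gives the claim. Since $\sigma(1)=1$, we conclude that
$\vdash e \leq \sigma(f) \leq f\sigma(1) = f$.
\end{proof}

The side condition in (G) is not preserved by substitution, so (G) is not a
quasi-identity. We have not determined whether some finite set of
quasi-identities has exactly the identities of simulation as its equational
consequences. By Theorem~\ref{thm_nobasis}, such a set would have to exclude a
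finite probabilistic Kleene algebra, even though that algebra satisfies all of
those identities.

\end{document}
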